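# The best attainable accuracy of a satellite test of the Lense–Thirring effect, and the orbits that attain it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Lense–Thirring effect can be measured when the zonal harmonics $J_\ell$ are mismodelled in an arbitrary, time-dependent way and the reconstructed orbits have a systematic RMS error $\sigma$. In first-order secular theory we prove a lower bound, proportional to $\sigma T^{-1/2}$ for a time span $T$. It holds for every estimator, any number of satellites, all inclinations and all eccentricities up to $2/3$. Two counter-orbiting equatorial satellites with a prescribed small eccentricity attain it asymptotically, constant included. Their observable is free from all the zonals and from the Earth's whole time-varying quadrupole, including the $K_1$ tide. Over 11 years, and for equal $\sigma$, their worst-case error is 6.2 times smaller than that of any analysis of LAGEOS and LARES 2, even one using a perfect gravity model. Among circular orbits, a pair at low inclination is exactly optimal and gains a factor 2.8. Non-gravitational forces are not included.

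Keywords: Lense–Thirring effect; LAGEOS and LARES satellites; even zonal harmonics and their time variations; orbit errors; optimal orbits

## 1 Introduction

### 1.1 The Lense–Thirring effect

The Earth's angular momentum $L$ makes the node $\Omega$ and the perigee $\omega$ of a satellite precess (Lense and Thirring 1918). So does the oblateness $J_2$ (Kaula 1966). For semimajor axis $a$, eccentricity $e$ and inclination $i$, put $\eta=\sqrt{1-e^2}$, $p=a\eta^2$, $s=\sin i$ and $\chi=\cos i$. The secular rates are

$$
\dot\Omega=-K\chi+\mu_{\rm LT}\Lambda,\qquad
\dot\omega=\tfrac12K(5\chi^2-1)-3\mu_{\rm LT}\Lambda\chi, \tag{1}
$$

$$
\Lambda=\frac{2GL}{c^2a^3\eta^3},\qquad K=\frac32\,nJ_2\left(\frac Rp\right)^2 . \tag{2}
$$

Here $n$ is the mean motion and $R$ the Earth's radius. General relativity predicts $\mu_{\rm LT}=1$. For LAGEOS, $K/\Lambda\approx4\times10^7$.

Ciufolini and Pavlis (2004) measured $\mu_{\rm LT}$ with a $J_2$-free combination of the nodes of LAGEOS and LAGEOS II (see Ciufolini 1996; Iorio and Morea 2004). For that combination Iorio (2004) found an error of 4–9% from the static zonals. Including their secular variations over 11 years, he obtained a total of about 10–20%. The addition of LARES led to a reported 2–4% (Ciufolini et al. 2019).

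The best published accuracy is about 0.2% (Ciufolini et al. 2026). It comes from LAGEOS and LARES 2, whose supplementary inclinations nearly cancel all the even zonals (Ciufolini 1986).

Even a perfectly known $J_2$ remains harmful, because it converts an error in the orbital elements into a false precession. This has long been recognized (Ciufolini 1989), and its size for LARES 2 is disputed (Iorio 2023, 2025; Ciufolini et al. 2024).

### 1.2 Aim of the paper

The error budgets just quoted concern a chosen observable on chosen orbits. Here we optimize over both. Let $\Lambda_p$ and $K_p$ be the values of Eq. (2) for a circular orbit of radius $p$, and define the length

$$
D_*(p,T)=p\Lambda_p\left(\frac{5\,T}{8\sqrt3\,K_p}\right)^{1/2}
=1.433\ {\rm m}\left(\frac{12270\ {\rm km}}{p}\right)^{1/4}\left(\frac{T}{11\ {\rm yr}}\right)^{1/2}. \tag{3}
$$

The numerical value uses $L=5.86\times10^{33}$ kg m² s⁻¹.

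**Theorem.** *Consider the linear model of Section 2, with an RMS position error at most $\sigma$ on each orbit. Fix $p_0$ and write $D_*=D_*(p_0,T)$.*

*(a) For any finite set of orbits with $p\ge p_0$ and $e\le2/3$, every estimator of $\mu_{\rm LT}$ has worst-case error at least $\sigma/D_*$. If all the orbits are circular, it is at least $\sqrt5\,\sigma/D_*$. Both bounds hold even if the gravity field is known exactly.*

*Suppose now that $K_{p_0}T\ge\sqrt{12}$.*

*(b) Two satellites with $p=p_0$, inclinations $0^\circ$ and $180^\circ$, and a suitable common $e<2/3$ admit an estimator with error at most $(1-4e^2/5)^{-1/4}\,\sigma/D_*$. Here $e^2\sim\sqrt3/(2K_{p_0}T)$ as $T\to\infty$. The bound holds for arbitrary time-dependent errors in all the zonals and in all five coefficients of degree 2.*

*(c) Two circular orbits of radius $p_0$, with supplementary inclinations given by $\sin^2i=\sqrt{12}/(K_{p_0}T)$, admit an estimator with error at most $\sqrt5\,\sigma/D_*$. The bound holds for arbitrary time-dependent errors in the even zonals.*

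Several ingredients are known. Counter-orbiting pairs go back to Van Patten and Everitt (1976), and circular equatorial ones appear in the clock effect of Cohen and Mashhoon (1993). The observable in (c) is the sum of the nodes of Ciufolini (1986).

The closest antecedent of (b) is the difference of the perigees of supplementary satellites, whose cancellation of the zonals was shown by Iorio (2002, 2003). It was studied at $i=63.4^\circ$ and $e=0.05$ (Iorio and Lucchesi 2003), where the tesseral and sectorial tides of degree 2 survive. The two-point argument of Section 3.3 is standard in optimal recovery (e.g. Donoho 1994).

To our knowledge, the bound over all orbits, its sharp constant and the optimal orbits are new.

## 2 The orbital residuals

### 2.1 The linearized equations

Residuals are taken with respect to a reference orbit, and $\mu$ denotes the correction to the reference value of $\mu_{\rm LT}$. The initial elements are unknown. We measure the offsets $\delta i$ and $\delta e$ by

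$$
U=-\frac{Ks}{\Lambda}\,\delta i,\qquad V=\frac{4Ke}{\Lambda\eta^2}\,\delta e . \tag{4}
$$

Let $\psi=\delta\omega+\chi\,\delta\Omega$ be the rotation of the ellipse in its own plane, and put $\gamma=(3\chi^2-1)/2$. Since $K\delta\chi=\Lambda U$ and $\delta K=\Lambda V$, varying Eq. (1) gives

$$
\delta\dot\Omega=\Lambda(\mu-U-\chi V)+Z_\Omega,\qquad
\dot\psi=-\Lambda(2\chi\mu-4\chi U-\gamma V)+Z_\psi . \tag{5}
$$

The terms $Z(t)$ are the orbit-averaged effects of the errors in the gravity field. They are computed in Section 4 for the orbits where they are needed. Without field errors they vanish, and $\delta i$ and $\delta e$ are constant.

An offset $\delta a$ makes the mean anomaly $\mathcal M$ drift at the rate $-3n\,\delta a/(2a)$. We therefore allow $\delta\mathcal M$ an arbitrary constant and an arbitrary linear drift. Once the reference orbit has been fitted along track, the remaining drifts are of order $\Lambda$, so $\delta a/a$ is of order $\Lambda/n$. The other effects of $\delta a$ are then of relative order $K/n<2\times10^{-3}$. We drop them, as first-order theory drops the $J_2^2$ terms. As usual, only $J_2$ is kept in the partial derivatives with respect to the elements.

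Let $\langle\cdot\rangle$ be the average over $\mathcal M$ at fixed slow time $t$, and let a bar denote the average over $0\le t\le T$. The data for satellite $j$ are its three-dimensional position residuals

$$
\mathbf d_j=\delta\mathbf r_j+\boldsymbol\xi_j,\qquad
\|\boldsymbol\xi_j\|^2\equiv\overline{\langle|\boldsymbol\xi_j|^2\rangle}\le\sigma^2 . \tag{6}
$$

Nothing else is assumed about the errors $\boldsymbol\xi_j$. An estimator $\hat\mu$ is any function of all the data. Its worst-case error is the supremum of $|\hat\mu-\mu|$ over the unknowns and the admissible errors. Eqs. (4)–(6) define the model, and the proof of the Theorem makes no further approximation.

### 2.2 The size of a residual in position

Let $\hat{\mathbf h}$ be the orbit normal and $\hat{\mathbf l}$ the direction of the node. The tilt of the plane is $\boldsymbol\vartheta=\delta i\,\hat{\mathbf l}+s\,\delta\Omega\,\hat{\mathbf h}\times\hat{\mathbf l}$. With $\mathbf w=\hat{\mathbf h}\times\mathbf r-\eta\,\partial_{\mathcal M}\mathbf r$,

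$$
\delta\mathbf r=\boldsymbol\vartheta\times\mathbf r+\delta e\,\partial_e\mathbf r+\psi\,\mathbf w+(\delta\mathcal M+\eta\psi)\,\partial_{\mathcal M}\mathbf r . \tag{7}
$$

The four terms are orthogonal under $\langle\cdot\rangle$. The first is normal to the plane, and the others lie in it. The scalar products of $\partial_e\mathbf r$ with $\mathbf w$ and with $\partial_{\mathcal M}\mathbf r$ are odd in $\mathcal M$. Finally, Keplerian motion gives

$$
\langle|\partial_{\mathcal M}\mathbf r|^2\rangle=a^2,\qquad
(\hat{\mathbf h}\times\mathbf r)\cdot\partial_{\mathcal M}\mathbf r=a^2\eta,\qquad
\langle r^2\rangle=a^2(1+\tfrac32e^2).
$$

Hence $\langle\mathbf w\cdot\partial_{\mathcal M}\mathbf r\rangle=0$ and

$$
A_\psi\equiv\langle|\mathbf w|^2\rangle=\tfrac52a^2e^2 . \tag{8}
$$

Let $f$ and $E$ be the true and eccentric anomalies. The radial and transverse components of $\partial_e\mathbf r$ are $-a\cos f$ and $a(1+r/p)\sin f$. Using $r\sin f=a\eta\sin E$ and $d\mathcal M=(r/a)\,dE$, we find $\langle(r/p)\sin^2f\rangle=1/2$ and $\langle(r/p)^2\sin^2f\rangle=1/(2\eta^2)$. Therefore

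$$
A_e\equiv\langle|\partial_e\mathbf r|^2\rangle=\frac{a^2(5-4e^2)}{2\eta^2}. \tag{9}
$$

The mean squares of the coordinates along and across the line of apsides are $a^2(1+4e^2)/2$ and $a^2\eta^2/2$, and their mean product is zero. Thus

$$
\langle|\boldsymbol\vartheta\times\mathbf r|^2\rangle\le\tfrac12a^2\rho\,(\delta i^2+s^2\delta\Omega^2),\qquad\rho=1+4e^2, \tag{10}
$$

with equality when $e=0$.

## 3 The impact of the orbit errors

### 3.1 The signal left after adjusting the elements

Take $\mu=1$ and no field errors. We choose the initial elements so as to hide the relativistic signal. Define

$$
\theta=\frac{KT}{\sqrt{12}},\qquad S=\theta s^2,\qquad Y=S+\frac1S,\qquad z=\chi^2,\qquad
\alpha=\frac{1+z}2,\qquad\beta=\frac{1+5z}2,
$$

$$
g=\frac{4}{\eta\sqrt{5(5-4e^2)}},\qquad k=\frac{g\rho}2,\qquad\varphi=5g\theta e^2 . \tag{11}
$$

Assume first that $s>0$ and $e>0$. Let $\delta\Omega$ and $\psi$ vanish at $t=T/2$, and take $\delta\mathcal M=-\eta\psi$. Since $\overline{(t-T/2)^2}=\theta^2/K^2$, Eqs. (4), (5) and (7)–(10) give $\|\delta\mathbf r\|^2\le a^2\Lambda^2\theta\,Q/(2K^2)$, where

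$$
Q=\frac{\rho U^2}{S}+\frac{V^2}{g\varphi}+\rho S(1-U-\chi V)^2+\frac\varphi g(2\chi-4\chi U-\gamma V)^2 . \tag{12}
$$

This has the form $x^{\sf T}Ax+(b-Cx)^{\sf T}B(b-Cx)$, with $x=(U,V)^{\sf T}$, $b=(1,2\chi)^{\sf T}$ and positive diagonal matrices $A$ and $B$. Completing the square shows that its minimum is $b^{\sf T}N^{-1}b$, where

$$
N=B^{-1}+CA^{-1}C^{\sf T}=
\begin{pmatrix}
Y/\rho+zg\varphi&\chi(4S/\rho+\gamma g\varphi)\\
\chi(4S/\rho+\gamma g\varphi)&g/\varphi+16zS/\rho+\gamma^2g\varphi
\end{pmatrix}.
$$

We expand, using $2z-\gamma=\alpha$ and $\gamma^2+8z\alpha=\beta^2$. The result is $b^{\sf T}({\rm adj}\,N)\,b=gH_1/k$ and $\det N=g^2H_2/(2k)$, with

$$
H_1=k\left(\frac1\varphi+\alpha^2\varphi\right)+2zY,\qquad
H_2=\frac Y\varphi+\left(\beta^2S+\frac{\gamma^2}S\right)\varphi+2z\left(k+\frac4k\right). \tag{13}
$$

So $\min Q=2H/g$, where $H=H_1/H_2$.

For an equatorial orbit we take $\boldsymbol\vartheta=0$, which removes $U$ and the third term from Eq. (12). For a circular orbit we take $\delta e=0$, which removes $V$ and the fourth term. Minimizing over the remaining variable gives $\min Q=2H/g$ with

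$$
H=\frac{2}{\varphi+1/\varphi}\quad(s=0),\qquad\qquad H=\frac{2}{5Y}\quad(e=0). \tag{14}
$$

If $s=e=0$, then $H=0$.

In every case there is a solution with $\mu=1$ and $\|\delta\mathbf r\|\le D$, where

$$
D^2=\frac{a^2\Lambda^2\theta}{gK^2}\,H=D_*(p,T)^2\,\sqrt{1-\tfrac45e^2}\;H . \tag{15}
$$

The second form follows from $\Lambda=\Lambda_p\eta^3$ and $K=K_p\eta^3$.

### 3.2 The maximum over the orbits

We show that $H\le1$ whenever $e\le2/3$. This is clear for Eq. (14). Since $Y\ge2$, circular orbits even have $H\le1/5$.

In the general case, Eq. (13) gives

$$
H_2-H_1=\frac{(Y-k)(1-z\varphi)^2}{\varphi}+\varphi\,\Gamma+\frac{8z}k, \tag{16}
$$

where $\Gamma=(\beta^2-z^2)S+(\gamma^2-z^2)/S-k(\alpha^2-z^2)$. The three differences factorize:

$$
4(\beta^2-z^2)=(1+3z)(1+7z),\quad 4(\gamma^2-z^2)=(1-z)(1-5z),\quad 4(\alpha^2-z^2)=(1-z)(1+3z).
$$

With $S=\theta(1-z)$ this yields

$$
4\theta\,\Gamma=(1-z)(1+3z)\left[(1+7z)\theta^2-k\theta\right]+1-5z . \tag{17}
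$$

Both $g$ and $\rho$ increase with $e$. Their values at $e=2/3$ give

$$
k^2\le\frac{100}{29}<4,\qquad kge^2\le\frac{32}{29}<\frac{32}{25}.
$$

Since $Y\ge2>k$, the first term of Eq. (16) is non-negative. The square bracket in Eq. (17) is at least $-k^2/[4(1+7z)]$, so $4\theta\Gamma\ge-k^2/4+1-5z\ge-5z$. Using $\varphi/\theta=5ge^2$, we conclude that

$$
H_2-H_1\ge z\left(\frac8k-\frac{25}4ge^2\right)\ge0 .
$$

Thus $D\le D_*(p,T)$ for every inclination, every time span and every $e\le2/3$.

### 3.3 The error of an arbitrary estimator

Given any finite set of satellites, put $\mu_0=\sigma/\max_jD_j$. For each satellite, multiply the solution of Section 3.1 by $\mu_0$ and take $\boldsymbol\xi_j=-\delta\mathbf r_j$. These errors satisfy Eq. (6), and all the data vanish.

The same construction with $-\mu_0$ gives the same data. Any estimator returns the same value in the two cases, so it errs by at least $\mu_0$ in one of them:

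$$
\text{worst-case error}\ \ge\ \frac{\sigma}{\max_jD_j}. \tag{18}
$$

Since $D_*$ decreases with $p$, Section 3.2 and Eq. (18) prove part (a).

For a circular orbit, Eqs. (14) and (15) give $D<a\Lambda/(\sqrt2\,Ks)$ for every $T$. At fixed inclination the error therefore has a floor which no amount of data removes. For the radius and inclination of LAGEOS and LARES 2, this limiting length is 0.213 m.

## 4 The optimal pairs

### 4.1 The errors in the geopotential on an equatorial orbit

Let $\phi$ and $\lambda$ be the latitude and longitude in a non-rotating frame. An error of degree $\ell\ge2$ and order $m$ in the potential has the form

$$
r^{-\ell-1}P_{\ell m}(\sin\phi)\,[u(t)\cos m\lambda+v(t)\sin m\lambda].
$$

The functions $u$ and $v$ are arbitrary, and are held fixed in the average over one revolution.

At first order, the force normal to an equatorial orbit only tilts its plane. The motion in the plane depends on the restriction of the potential to the equator. There are three relevant cases.

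- If $\ell-m$ is odd, the restriction vanishes because $P_{\ell m}(0)=0$.
- If $m=\ell$, its orbital average is proportional to $\int_0^{2\pi}(1+e\cos f)^{\ell-1}\cos\ell f\,df$, which vanishes for all $e$.
- If $m=0$, its average $\mathcal R_\ell$ depends only on $a$, $e$ and $t$. Lagrange's equations leave $a$ and $e$ constant and give $Z_\psi=\eta\,\partial_e\mathcal R_\ell/(na^2e)$, whichever the sense of revolution.

These cases cover all the zonals and all of degree 2. For two orbits with equal $a$ and $e$, and $\chi=\pm1$, Eq. (5) becomes

$$
\dot\psi_\pm=\mp2\Lambda\mu+\frac{4Ke}{\eta^2}\,\delta e_\pm+Z(t). \tag{19}
$$

The $\delta e_\pm$ are constant, and $Z(t)$ is the same for both satellites.

### 4.2 Linear fits of the perigees

The least-squares slope of a time series $F$ is

$$
\mathcal S[F]=\frac{12}{T^3}\int_0^T\left(t-\frac T2\right)F\,dt,\qquad
|\mathcal S[F]|\le\frac{\sqrt{12}}T\left(\overline{F^2}\right)^{1/2}. \tag{20}
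$$

For differentiable $F$, integration by parts gives $\mathcal S[F]=\int_0^TW\dot F\,dt$. The weight $W=6t(T-t)/T^3$ has unit integral.

Project the data of each satellite on $\partial_e\mathbf r$ and $\mathbf w$, obtaining the measured series $\widehat{\delta e}(t)$ and $\hat\psi(t)$. Define

$$
X_\pm=\mathcal S[\hat\psi_\pm]-\frac{4Ke}{\eta^2}\,\overline{\widehat{\delta e}_\pm},\qquad
\hat\mu=\frac{X_--X_+}{4\Lambda}. \tag{21}
$$

Without position errors, Eq. (19) gives $X_\pm=\mp2\Lambda\mu+\int WZ\,dt$. Hence $\hat\mu=\mu$, whatever $Z(t)$ is.

Let $x_e$ and $x_\psi$ be the errors in the two measured series of one satellite. The orthogonality in Eq. (7) implies $A_e\overline{x_e^2}+A_\psi\overline{x_\psi^2}\le\sigma^2$. By Eq. (20) and the Cauchy–Schwarz inequality, the error in $X_\pm$ is at most

$$
\sigma\left(\frac{12}{T^2A_\psi}+\frac{16K^2e^2}{\eta^4A_e}\right)^{1/2}
=\sigma\left[\frac{2gK^2}{a^2\theta}\left(\frac1\varphi+\varphi\right)\right]^{1/2}=\frac{2\Lambda\sigma}{D}. \tag{22}
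$$

Therefore $|\hat\mu-\mu|\le\sigma/D$, which matches Eq. (18) exactly.

The two terms of Eq. (22) explain why there is an optimal eccentricity. If $e$ is too small, the perigee is poorly located. If $e$ is too large, the classical precession is too sensitive to $\delta e$. The two effects balance at $\varphi=1$, where $H=1$.

At fixed $p=p_0$, with $\theta_0=K_{p_0}T/\sqrt{12}\ge1$, we have

$$
\varphi=\frac{4\theta_0\,e^2(1-e^2)}{\sqrt{1-4e^2/5}} .
$$

This vanishes at $e=0$ and exceeds 1 at $e=2/3$, so $\varphi=1$ has a root in between. Any such root obeys $e^2\le9/(20\theta_0)$, and hence $e^2\sim1/(4\theta_0)$ for large $T$. Eq. (15) now proves part (b).

### 4.3 Linear fits of the nodes

On a circular orbit, an even zonal leaves $i$ unchanged and contributes $nP_\ell(0)(R/a)^\ell P_\ell'(\chi)\,\delta J_\ell(t)$ to the node rate. This is odd in $\chi$. For a supplementary pair, Eq. (5) therefore reads $\delta\dot\Omega_\pm=\Lambda\mu+Ks\,\delta i_\pm\pm Z(t)$. The estimator

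$$
\hat\mu=\frac1{2\Lambda}\sum_\pm\left(\mathcal S[\widehat{\delta\Omega}_\pm]-Ks\,\overline{\widehat{\delta i}_\pm}\right) \tag{23}
$$

is independent of $Z$. Eq. (10) is now an equality, and the argument of Section 4.2 gives

$$
|\hat\mu-\mu|\le\frac{\sqrt2\,\sigma}{a\Lambda}\left(\frac{12}{T^2s^2}+K^2s^2\right)^{1/2}=\frac\sigma D .
$$

For $s^2=1/\theta$ we have $Y=2$ and $H=1/5$. This proves part (c) and completes the proof of the Theorem.

### 4.4 The error due to unequal orbits

We now allow the two equatorial orbits to have different $a$ and $e$. Put $y=1/\eta$. Laplace's integral gives $\langle(a/r)^{\ell+1}\rangle=y^\ell P_{\ell-1}(y)$. Using $(\eta/e)\,\partial_e=y^2\partial_y$ and $P_\ell'=\ell P_{\ell-1}+yP'_{\ell-1}$, we obtain

$$
Z=\frac K{J_2}\sum_{\ell\ \rm even}\kappa_\ell\,\delta J_\ell(t),\qquad
\kappa_\ell=-\frac23P_\ell(0)\left(\frac Ra\right)^{\ell-2}y^{\ell-3}P_\ell'(y). \tag{24}
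$$

Since $\kappa_2=1$, the estimator

$$
\hat\mu=\frac{X_-/K_--X_+/K_+}{2(\Lambda_+/K_++\Lambda_-/K_-)}
$$

still cancels degree 2 exactly. Suppose that $|\int W\delta J_\ell\,dt|\le\epsilon$ for every even $\ell\ge4$. Then Eqs. (22) and (24) give

$$
|\hat\mu-\mu|\le\frac{\sigma}{\min D_\pm}+\frac{\epsilon\sum_{\ell\ge4}|\kappa_\ell^+-\kappa_\ell^-|}{2J_2(\Lambda_+/K_++\Lambda_-/K_-)} . \tag{25}
$$

The zeros of $P_\ell'$ lie in $(-1,1)$ and are symmetric about 0. For $y\ge1$, the ratio $yP_\ell''/P_\ell'$ is therefore positive and at most its value $(\ell-1)(\ell+2)/4$ at $y=1$. The mean value theorem then yields

$$
|\kappa_\ell^+-\kappa_\ell^-|\le(\ell-2)\left(|\Delta\ln a|+\frac{\ell+7}4|\Delta\ln y|\right)\max|\kappa_\ell|, \tag{26}
$$

where the maximum is over the range of $a$ and $e$ between the two orbits.

As an example, take $T=11$ yr, and let both orbits have $a=16000\pm2$ km and $e=0.17\pm0.00015$. For comparison, LARES 2 has $e=0.00027$, and its semimajor axis differs from that of LAGEOS by 3.9 km. The example has $\varphi=1.02$, $D_\pm>1.34$ m and $K_\pm/(4J_2\Lambda_\pm)<8.9\times10^9$.

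For $\ell=4,6,8,10$, Eq. (24) gives $|\kappa_\ell|<0.431,\ 0.134,\ 0.037,\ 0.010$. Also $|\Delta\ln a|<2.51\times10^{-4}$ and $|\Delta\ln y|<5.28\times10^{-5}$. By Eq. (26), these four degrees contribute less than $7.1\times10^{-4}$ to the sum in Eq. (25).

For higher degrees we use Bernstein's growth inequality for polynomials, which gives $P_\ell'(y)\le\frac12\ell(\ell+1)(y+\sqrt{y^2-1})^{\ell-1}$. Hence

$$
|\kappa_\ell|\le\tfrac13|P_\ell(0)|\,\ell(\ell+1)(1+e)\left[\frac R{a(1-e)}\right]^{\ell-2}.
$$

Inserted in Eq. (26), this gives less than $4.6\times10^{-5}$ at $\ell=12$. Successive bounds have ratios below 0.4, so the tail is less than $0.8\times10^{-4}$. With all degrees included,

$$
|\hat\mu-\mu|\le\frac{\sigma}{1.34\ {\rm m}}+7.1\times10^6\,\epsilon . \tag{27}
$$

## 5 Discussion and conclusions

### 5.1 The error budget

Table 1 lists $D$ for the existing satellites and for the two proposed pairs.

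To choose $\epsilon$, we use the uncertainties adopted by Iorio (2004). They are $8.4\times10^{-12}$ and $6.6\times10^{-12}$ for $J_4$ and $J_6$, and $2.0\times10^{-12}$ and $1.8\times10^{-12}$ yr⁻¹ for their rates. An error $\delta J_\ell+\delta\dot J_\ell\,t$ has weighted mean $\delta J_\ell+\delta\dot J_\ell\,T/2$, which is below $2\times10^{-11}$ for both degrees. We assume $\epsilon=2\times10^{-11}$ for every degree.

Over 11 years, with $\sigma$ in millimetres, the worst-case errors from the orbits and the zonals are as follows.

- LAGEOS and LARES 2, with any estimator and a perfect gravity model: **at least** $4.6\times10^{-3}\,\sigma$.
- All four existing satellites, under the same conditions: **at least** $3.4\times10^{-3}\,\sigma$.
- The ideal circular pair, with arbitrary even zonal errors: **at most** $1.7\times10^{-3}\,\sigma$.
- The ideal equatorial pair, with arbitrary zonal and quadrupole errors: **at most** $7.5\times10^{-4}\,\sigma$.
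- The equatorial pair with the injection errors of Section 4.4: **at most** $7.5\times10^{-4}\,\sigma+1.5\times10^{-4}$.

The last term, 0.015%, replaces the 4–9% static and roughly 12% secular contributions found for LAGEOS and LAGEOS II. Little room for improvement remains. Part (a) with $p_0=R$ shows that no constellation with $e\le2/3$ can go below $5.9\times10^{-4}\,\sigma$ over the same span.

To guarantee 0.2% with LAGEOS and LARES 2 from an RMS bound alone, one needs $\sigma\le0.43$ mm. This does not contradict the published accuracy, since the real errors need not have the worst shape and their random part averages out.

The ranking of the pairs is the same for random errors. Suppose that the $\boldsymbol\xi_j$ are independent Gaussian white noises, with standard deviation $\sigma_w$ along each direction of unit norm. The Cramér–Rao inequality, applied along the solutions of Section 3.1, bounds the standard deviation of any unbiased estimator below by $\sigma_w(\sum_jD_j^2)^{-1/2}$. The estimators of Eqs. (21) and (23) average two independent linear functionals of norm $1/D$, so they attain this bound.

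### 5.2 What a real test would require

These figures are a partial error budget for satellites not yet launched. Three matters lie outside the proof.

First, non-gravitational forces act strongly on perigees. Iorio and Lucchesi (2003) estimated about 5% for a passive pair at the critical inclination. The equatorial pair would need drag-free spacecraft or a much better calibration of these forces. The circular pair uses only the nodes and is the more natural choice for passive spheres, although it too needs a non-gravitational budget.

Second, the harmonics with $1\le m\le\ell-2$ and $\ell-m$ even still act on the equatorial pair. The lowest are the ocean tides with $\ell=3$ and $m=1$. They are periodic and must be modelled or fitted, as must the non-zonal tides for the circular pair.

Third, the Sun and the Moon are assumed to be modelled in the reference orbit. We have neglected the small tilt they force on an equatorial orbit. We have also neglected their contribution to the partial derivatives, whose scale relative to $K$ is below 1% at $a=16000$ km but grows for more distant orbits.

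Within the model, ignorance of the even zonal harmonics and of their time variations costs nothing. Two suitably placed satellites that use no information on their errors do as well, asymptotically, as any number of satellites in a perfectly known field.

## References

- Ciufolini I (1986) Phys. Rev. Lett. 56, 278.
- Ciufolini I (1989) Int. J. Mod. Phys. A 4, 3083.
- Ciufolini I (1996) Nuovo Cimento A 109, 1709.
- Ciufolini I, Pavlis EC (2004) Nature 431, 958.
- Ciufolini I et al. (2019) An improved test of the general relativistic effect of frame-dragging using the LARES and LAGEOS satellites. arXiv:1910.09908.
- Ciufolini I et al. (2024) Eur. Phys. J. C 84, 998.
- Ciufolini I et al. (2026) LARES-2 satellite measures frame-dragging effect around the Earth. Nature 655, 332.
- Cohen JM, Mashhoon B (1993) Phys. Lett. A 181, 353.
- Donoho DL (1994) Statistical estimation and optimal recovery. Ann. Statist. 22, 238.
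- Iorio L (2002) On a new observable for measuring the Lense–Thirring effect with Satellite Laser Ranging. arXiv:gr-qc/0206074.
- Iorio L (2003) Phys. Lett. A 308, 81.
- Iorio L (2004) A critical analysis of a recent test of the Lense–Thirring effect with the LAGEOS satellites. arXiv:gr-qc/0412057.
- Iorio L (2023) Limitations in testing the Lense–Thirring effect with LAGEOS and the newly launched geodetic satellite LARES 2. arXiv:2304.14649.
- Iorio L (2025) Eur. Phys. J. C 85, 255.
- Iorio L, Lucchesi DM (2003) LAGEOS-type satellites in critical supplementary orbit configuration and the Lense–Thirring effect detection. arXiv:gr-qc/0209027.
- Iorio L, Morea A (2004) The impact of the new Earth gravity models on the measurement of the Lense–Thirring effect. arXiv:gr-qc/0304011.
- Kaula WM (1966) Theory of Satellite Geodesy. Blaisdell, Waltham.
- Lense J, Thirring H (1918) Phys. Z. 19, 156.
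- Van Patten RA, Everitt CWF (1976) Phys. Rev. Lett. 36, 629.

**Table 1.** The factor $H$ and the length $D$ from Eqs. (13)–(15), for $T=11$ yr. The elements of the existing satellites are from Iorio (2004, 2025) and Ciufolini et al. (2019).

| Orbit | $a$ (km) | $e$ | $i$ (deg) | $H$ | $D$ (m) |
|---|---|---|---|---|---|
| LAGEOS | 12270 | 0.00403 | 109.85 | 0.0224 | 0.214 |
| LAGEOS II | 12163 | 0.0135 | 52.64 | 0.0408 | 0.290 |
| LARES | 7821 | 0.0008 | 69.5 | 0.0047 | 0.110 |
| LARES 2 | 12266 | 0.00027 | 70.16 | 0.0220 | 0.213 |
| Circular pair | 16000 | 0 | 20.6, 159.4 | 0.200 | 0.600 |
| Equatorial pair | 16000 | 0.17 | 0, 180 | 1.000 | 1.343 |
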